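\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Modified log-Sobolev inequalities and half-spaces]
{Modified log-Sobolev inequalities and the isoperimetry of half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a centered convex (log-concave) probability measure on $\R^d$
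whose covariance has norm $\sigma^2$, and let $c^*(x)/x^2$ be nondecreasing.
We prove that the bound $\log\int e^{\langle\theta,x\rangle}d\mu\le c^*(|\theta|)$
implies
$$
\Ent_\mu f^2\le\int f^2c^*\Bigl(C\frac{|\nabla f|}{|f|}\Bigr)\,d\mu
+C\sigma^2\log(ed)\int|\nabla f|^2\,d\mu
$$
with a universal constant $C$. Apart from $C$ and the last term, the
hypothesis is also necessary. Modified $F$-Sobolev inequalities follow in the
same way from an isoperimetric inequality for half-spaces alone. For marginals
with tails $e^{-|x|^\alpha}$, $1<\alpha<2$, the known polynomial dependence on
$d$ becomes logarithmic, and sets of measure less than
$\exp(-\log^{\alpha/(2-\alpha)}(ed))$ satisfy the expected isoperimetric
inequality with a dimension-free constant.
\end{abstract}

\maketitle

\section{Introduction}

The logarithmic Sobolev inequality of Gross \cite{Gross},
\begin{equation}\label{LSI}
\Ent_\mu f^2:=\int f^2\log\Bigl(\frac{f^2}{\int f^2\,d\mu}\Bigr)\,d\mu
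\le C\int|\nabla f|^2\,d\mu,
\end{equation}
owes much of its usefulness to the fact that its constant need not grow with
the dimension. It forces the probability measure $\mu$ on $\R^d$ to have
Gaussian tails. Wang \cite{Wang} and Bobkov \cite{Bob99} proved a converse for
convex measures, that is, for $\mu=e^{-V}dx$ with
$V:\R^d\to(-\infty,\infty]$ convex: such a measure satisfies (\ref{LSI}) as
soon as $e^{\varepsilon|x|^2}$ is integrable for some $\varepsilon>0$.

For heavier tails one weakens the entropy or enlarges the energy. Both changes
are contained in the inequality
\begin{equation}\label{MFS}
\int f^2F\Bigl(\frac{f^2}{\int f^2\,d\mu}\Bigr)\,d\mu
\le C\int f^2c^*\Bigl(\frac{|\nabla f|}{|f|}\Bigr)\,d\mu,
\end{equation}
where $F$ is concave and $c^*$ is usually the conjugate of a cost function.
Its two main cases are

1) the $F$-Sobolev inequality, in which $c^*(x)=x^2$;

2) the modified log-Sobolev inequality, in which $F=\log$ (see \cite{GGM}).

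Kolesnikov \cite{Kol} derived (\ref{MFS}) from isoperimetry. Put
$A^h=\{x:\dist(x,A)\le h\}$ and
$$
\mu^+(A)=\liminf_{h\to0+}\frac{\mu(A^h)-\mu(A)}h,\qquad
\II_\mu(t)=\inf_{\mu(A)=t}\mu^+(A).
$$
Let $1<\alpha\le2$, $\beta=\alpha/(\alpha-1)$ and $2/\beta\le\tau\le1$. Let
$\varphi$ be a concave function of at most logarithmic growth, subject to
conditions A1)--A4) of \cite{Kol}. Define $F_\tau=\varphi$ where $\varphi\le1$,
and $F_\tau=1+(\varphi^\tau-1)/\tau$ elsewhere. Theorem 1.1 of \cite{Kol} says
that
\begin{equation}\label{Koliso}
\II_\mu(t)\ge k\,t\,\varphi(1/t)^{1/\beta},\qquad t\le1/2,
\end{equation}
implies (\ref{MFS}) with $F=F_\tau$ and $c^*(x)$ comparable to
$x^2+x^{\beta\tau}$. It also says that a convex measure satisfies
(\ref{Koliso}) when a suitable function of $|x|$ is integrable. See
\cite{Bar,BK} for related results and extensions.

A hypothesis on $|x|$ leads to constants that grow like a power of $d$, since
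$\int|x|^2d\mu=d$ for an isotropic measure. One would prefer a hypothesis on
the one-dimensional marginals. Two extreme cases have recently been treated.
For the Poincar\'e inequality this is the Kannan--Lov\'asz--Simonovits (KLS)
conjecture, proved in \cite{SZ,BKL,BaKa}. For (\ref{LSI}) it is a conjecture of
Bizeul \cite{Biz}. He bounded the constant of a convex measure with
subgaussian marginals by $C\sqrt d$, Li and Zadik \cite{LZ} obtained
$Cd^{1/4}$, and a dimension-free bound is claimed in the preprint \cite{OAI}.
These results do not settle the intermediate case of marginals with tails
$e^{-|x|^\alpha}$, $1<\alpha<2$, where (\ref{LSI}) may fail altogether. The
best general estimate known to us in that case, a remark in
\cite[Section 2]{Biz}, loses a power of $d$.

The present paper reduces this loss to a logarithm, for a wide class of pairs
$F$, $c^*$. Informally:

\vskip .1in

{\it For a convex measure it is enough to test half-spaces. The dimension
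enters only through an additional term
$\sigma^2\log(ed)\int|\nabla f|^2d\mu$.}

\vskip .1in

Here and below
$$
\sigma^2=\|\Cov\mu\|,\qquad L=\log(ed),\qquad
\Lambda_\mu(\theta)=\log\int e^{\langle\theta,x\rangle}\,d\mu,
$$
where $\|\cdot\|$ is the operator norm. We write $\HH_\mu(t)$ for the infimum
of $\mu^+(A)$ over half-spaces $A$ of measure $t$. Our assumptions are the
following.

\begin{itemize}
\item[{\bf C)}] $c^*:[0,\infty)\to[0,\infty]$ is finite near $0$,
$c^*(0)=0$, and $c^*(x)/x^2$ is nondecreasing.
\item[{\bf F1)}] $F$ is concave and increasing on $(0,\infty)$, and $F(1)=0$.
\item[{\bf F2)}] For some $D\ge1$ one has $F(z)/\log z\le D\,F(y)/\log y$
whenever $1<y\le z$.
\end{itemize}

No doubling condition is imposed on $c^*$. We denote the right derivative of
$F$ at $1$ by $F'(1)$. Test functions $f$ in inequalities of type (\ref{MFS})
are bounded and Lipschitz, and both integrands are taken to be zero on
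$\{f=0\}$.

\begin{theorem}\label{convex}
There is a universal constant $C$ such that the following holds for every
centered convex probability measure $\mu$ on $\R^d$ and every $c^*$
satisfying {\rm C)}.

{\rm 1)} If $\Lambda_\mu(\theta)\le c^*(|\theta|)$ for all $\theta\in\R^d$, then
$$
\Ent_\mu f^2\le\int f^2c^*\Bigl(C\frac{|\nabla f|}{|f|}\Bigr)\,d\mu
+C\sigma^2L\int|\nabla f|^2\,d\mu.
$$
Conversely, if $\Ent_\mu f^2\le\int f^2c^*(2|\nabla f|/|f|)\,d\mu$ for all $f$,
then $\Lambda_\mu(\theta)\le c^*(|\theta|)$ for all $\theta$.

{\rm 2)} If $F$ satisfies {\rm F1)--F2)} and $c^*(\HH_\mu(t)/t)\ge F(1/t)$ for
$0<t\le1/2$, then
\begin{align*}
\int f^2F\Bigl(\frac{f^2}{\int f^2\,d\mu}\Bigr)\,d\mu
\le{}& D\int f^2c^*\Bigl(C\frac{|\nabla f|}{|f|}\Bigr)\,d\mu\\
&+CDF'(1)\,\sigma^2L\int|\nabla f|^2\,d\mu.
\end{align*}
\end{theorem}

In particular, a convex measure satisfies the whole family of inequalities of
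\cite[Theorem 1.1]{Kol}, with constants $O(L)$, once (\ref{Koliso}) is known
for half-spaces (Corollary \ref{family}). Suppose, for instance, that
$1<\alpha<2$ and
\begin{equation}\label{psialpha}
\sup_{|\theta|=1}\int\exp|\langle\theta,x\rangle|^\alpha\,d\mu\le2.
\end{equation}
Then (\ref{Koliso}) holds for $\varphi=\log$ with $1/k\le C_\alpha L^{1/\beta}$.
In the range $t\le\exp(-L^{\alpha/(2-\alpha)})$ it holds with $k$ independent
of $d$ (Example \ref{exalpha}). We also show that, for any convex measure, the
central moments of Lipschitz functions exceed those of linear functions by at
most a factor $C\sqrt L$ (Theorem \ref{moments}).

We do not know whether the factor $L$ can be removed from Theorem
\ref{convex}. For $F=\log$ and quadratic $c^*$ the statement of \cite{OAI} is
stronger than ours; we do not use it. The KLS theorem is the only result of
2026 on which we rely, and it can be avoided at the price of replacing $L$ by
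$L^2$ (Remark \ref{noKLS}).

The heart of the paper is an isoperimetric inequality, proved in Section 2.
We tilt $\mu$ by a nearly extremal distance function, observe both measures
through Gaussian noise, and study the difference $v$ of the two posterior
means. The field $v$ is large but varies slowly. We deduce that it can be
described with little information, and this makes it visible to linear
functions. Section 3 passes from isoperimetry to tight inequalities for
arbitrary measures, and Section 4 combines the two results.

Several ingredients come from elsewhere. The control of posterior covariances
is Eldan's \cite{El13}. That concentration implies isoperimetry under
convexity is due to E.~Milman \cite{Mil}, and we obtain the version we need by
Klartag's method \cite{Kl17}. Gaussian observations are applied to functional
inequalities in \cite{KO,LZ,OAI}; the last paper also works with the score of
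an extremal measure and with an auxiliary observation. Decomposing a measure
by an observation of small mutual information is an idea from \cite{El20,EM}.
The estimate of linear functionals on the resulting pieces appears as well in
Zhang's comparison of weak and strong moments of norms \cite{Zh}.

\section{Main result}

The letter $C$ denotes universal constants, and $A\lesssim B$ means
$A\le CB$. We write $H(\cdot|\cdot)$ for relative entropy,
$I(\cdot\,;\cdot)$ for mutual information, $W_2$ for the quadratic Kantorovich
distance, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and
$\|\xi\|_2=(\E|\xi|^2)^{1/2}$. By $N$, $N'$ we mean standard Gaussian vectors,
independent of each other and of the variables introduced before them. A
convex measure is called {\it regular} if it is concentrated on an open ball
and has a smooth positive density there.

\begin{theorem}\label{mainth}
Let $\mu$ be a convex probability measure on $\R^d$, let $a\ge\sigma^2L$ and
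$b>0$, and assume that
$$
\Lambda_\mu(\theta)\le1+a|\theta|^2\quad\text{for }|\theta|\le b.
$$
Then, with a universal constant $C_0$,
$$
\II_\mu(t)\ge\frac t{C_0}\min\Bigl(b,\sqrt{\frac{\log(1/t)}a}\Bigr),
\qquad0<t\le\frac12.
$$
\end{theorem}

We shall use the following known results.

\begin{itemize}
\item[{\bf T1)}] (KLS theorem, \cite[Theorem 1.1]{BKL}, \cite{SZ,BaKa}.) Every
convex measure satisfies $\Var_\mu f\le C\sigma^2\int|\nabla f|^2d\mu$.
Equivalently (see \cite{KLnotes}), $\II_\mu(t)\ge\min(t,1-t)/(C\sigma)$.

\item[{\bf T2)}] (Slicing theorem, \cite{KL25}.) The differential entropy of a
convex measure $\pi$ on $\R^k$ is at least $\frac12\log\det\Cov\pi-Ck$.

\item[{\bf T3)}] (See \cite{BGL}.) Call $\pi$ {\it $s$-strongly convex} if
$\pi=e^{-V-|x|^2/(2s)}dx$ with $V$ convex. Then $\Cov\pi\le s\,\Id$, and every
probability measure $\pi'$ with a locally Lipschitz density relative to $\pi$
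satisfies
$$
W_2^2(\pi',\pi)\le2sH(\pi'|\pi)
\le s^2\int\Bigl|\nabla\log\frac{d\pi'}{d\pi}\Bigr|^2d\pi'.
$$

\item[{\bf T4)}] (\cite[Theorems 1.2 and 1.5]{Kl17}; trivial for $d=1$.) Let
$\mu$ be regular and $0<\mu(A)<1$. There are a $1$-Lipschitz function $u$ and a
disintegration $\mu=\int\mu_\omega\,P(d\omega)$ with the following properties.
Almost every $\mu_\omega$ is a probability measure with a log-concave density
on a segment, $u$ is an arclength parameter on this segment, and
$\mu_\omega(A)=\mu(A)$.

\item[{\bf T5)}] (\cite{GSV}.) If $\xi$ is a bounded random vector and
$Z=\sqrt r\,\xi+N$, then $\E|\xi-\E(\xi|Z)|^2\le2I(\xi;Z)/r$. Indeed, the left
side is nonincreasing in $r$ and equals $2\frac d{dr}I(\xi;Z)$.
\end{itemize}

We also need the entropy inequality
$\int g\,d\nu\le H(\nu|\mu)+\log\int e^gd\mu$ and the coarea inequality
\cite{BH}
\begin{equation}\label{coarea}
\int g(s)\,\mu^+(\rho>s)\,ds\le\int g(\rho)|\nabla\rho|\,d\mu,
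\end{equation}
valid for locally Lipschitz $\rho$ and locally bounded $g\ge0$. Finally,
Markov's inequality shows that for $m\ge0$
\begin{equation}\label{elem}
\E e^\xi\le e^m\quad\Longrightarrow\quad\|\xi_+\|_2\le m+2.
\end{equation}

We measure concentration by the function
$$
\Gamma(\lambda)=\sup\Bigl\{\log\int e^{\lambda\dist(x,B)}\,d\mu:\
B\text{ closed},\ \mu(B)\ge\frac12\Bigr\}.
$$
For regular $\mu$ it is finite and convex, hence continuous. In the first
lemma it is essential that no constant factor is lost in front of $\lambda$.

\begin{lemma}\label{needle}
Let $\mu$ be regular, $\lambda>0$ and $Q\ge2\Gamma(\lambda)+3$. If
$\mu(A)=e^{-q}$ with $q\ge1$, then
\begin{equation}\label{sets}
\mu^+(A)\ge\lambda\,\frac{q-1}{q+Q}\,\mu(A).
\end{equation}
If a random vector $X$ has law $\rho\cdot\mu$, where $\rho>0$ is locally
Lipschitz, then
\begin{equation}\label{funct}
\lambda\bigl(\E\log_+\rho(X)-2\bigr)
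\le\E\Bigl[\bigl(\log_+\rho(X)+Q\bigr)\,|\nabla\log\rho(X)|\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Put $t=e^{-q}$ and apply T4), normalizing $u$ to have median $0$. Each of
$u_+$, $u_-$ is bounded by the distance to a set of measure at least $1/2$. So
$\int e^{\lambda|u|}d\mu\le2e^{\Gamma(\lambda)}$.

Half-lines are isoperimetric for convex measures on the line \cite{Bob96}.
Hence $\mu_\omega^+(A)\ge tk_\omega$, where $tk_\omega$ is the density of
$\mu_\omega$ at a point $x_\omega$ which cuts off a tail of mass $t$. Let
$m_\omega$ be the median of $\mu_\omega$. The tail function is log-concave,
so
$$
q-\log2\le k_\omega|x_\omega-m_\omega|.
$$
Put $Z_\omega=\int e^{\lambda|u|}d\mu_\omega$. Since $|u|\ge|u(x_\omega)|$ on
one side of $x_\omega$, we have $\lambda|u(x_\omega)|\le q+\log Z_\omega$.
Likewise $\lambda|u(m_\omega)|\le\log2+\log Z_\omega$. As
$|x_\omega-m_\omega|=|u(x_\omega)-u(m_\omega)|$, Jensen's inequality gives
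$$
\lambda\int|x_\omega-m_\omega|\,dP\le q+2\Gamma(\lambda)+3\log2\le q+Q.
$$
By Fatou's lemma $\mu^+(A)\ge t\int k_\omega\,dP$, and (\ref{sets}) follows
from the convexity of $1/x$.

The right side of (\ref{sets}), divided by $\mu(A)$, increases with $q$. Since
$\mu(\rho>s)\le1/s$, we obtain for $s\ge e$
$$
\lambda(\log s-1)\,\mu(\rho>s)\le(\log s+Q)\,\mu^+(\rho>s).
$$
Integrate over $s\ge e$, and use (\ref{coarea}) together with
$\int_e^{\max(\rho,e)}(\log s-1)\,ds\ge\rho\log_+\rho-2\rho$. This proves
(\ref{funct}).
\end{proof}

Given $s>0$, let $\mu_y$ be the probability measure proportional to
$e^{-|x-y|^2/(2s)}\mu(dx)$. It is the conditional law of $X\sim\mu$ given
$X+\sqrt sN=y$, and it is $s$-strongly convex. The next lemma is the only
place where the dimension appears. Its proof is that of Eldan \cite{El13} (see
also \cite{KLnotes}), and we recall it because $\mu$ need not be isotropic.

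\begin{lemma}\label{eldan}
Let $\mu$ be regular, $\Cov\mu\le\Id$ and $X\sim\mu$. If $s\ge CL$, then the
closed set $\Omega=\{y:\|\Cov\mu_y\|\le12\}$ contains $X+\sqrt sN$ with
probability at least $3/4$.
\end{lemma}

\begin{proof}
With $t=1/s$, the random measure $\mu_{X+\sqrt sN}$ has the law of the
stochastic localization process at time $t$. The covariance $A_t$ of this
process satisfies
$$
dA_t=\sum_iH_{e_i}\,dW^i_t-A_t^2\,dt,\qquad
H_\theta=\E_t\bigl[\langle\xi,\theta\rangle\,\xi\otimes\xi\bigr],
$$
where $\xi$ is a centered sample from the measure at time $t$; see
\cite{KLnotes}. For a unit vector $\theta$, T1) gives
\begin{align*}
\|H_\theta\|_{\HS}^2
&=\E_t\langle\xi,\theta\rangle\langle H_\theta\xi,\xi\rangle\\
&\le\|A_t\|^{1/2}\bigl(\Var_t\langle H_\theta\xi,\xi\rangle\bigr)^{1/2}
\lesssim\|A_t\|^{3/2}\|H_\theta\|_{\HS}.
\end{align*}
By symmetry $\sum_i|H_{e_i}\theta|^2=\|H_\theta\|_{\HS}^2$. Hence
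$\|\sum_iH_{e_i}^2\|\lesssim\|A_t\|^3$.

The function $\Phi(A)=L^{-1}\log\tr e^{LA}$ is monotone, lies between $\|A\|$
and $\|A\|+1$ for $A\ge0$, and satisfies
$\nabla^2\Phi(A)(H,H)\le L\tr(e^{LA}H^2)/\tr e^{LA}$. Let $\zeta$ be the first
time at which $\|A_t\|=12$. It\^o's formula yields
$$
12\,\PP(\zeta\le t)\le\E\Phi(A_{t\wedge\zeta})\le2+CLt,
$$
which is at most $3$ when $Lt$ is small enough.
\end{proof}

In the situation of the next lemma, T3) alone would give the bound
$s^2H(\pi_1|\pi_0)$. The gain of a power of $s$ drives the whole proof.

\begin{lemma}\label{covar}
Let $s\ge C$. Let $\pi_0$ be $s$-strongly convex with $\Cov\pi_0\le12\,\Id$,
and let $\pi_1$ be convex with $\Cov\pi_1\le2s\,\Id$ and with a locally
Lipschitz density relative to $\pi_0$. Then
$$
\|\Cov\pi_1-\Cov\pi_0\|_{\HS}^2\lesssim s^{5/3}H(\pi_1|\pi_0).
$$
\end{lemma}

\begin{proof}
Put $h=H(\pi_1|\pi_0)$, $\ell=s^{2/3}\ge12$ and $S=\Cov\pi_1-\Cov\pi_0$. Let
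$E$ be the span of the eigenvectors of $\Cov\pi_1$ with eigenvalues greater
than $\ell$. We first show that $k=\dim E$ satisfies
\begin{equation}\label{rank}
k\lesssim h/\sqrt\ell.
\end{equation}
Assume $k\ge1$ and $h<\infty$. Let $e^{-V}dx$ and $\pi$ be the projections of
$\pi_0$ and $\pi_1$ to $E$. Both are convex, and their relative entropy is at
most $h$. We take $V$ lower semicontinuous and put $V_0=V(x_0)=\min V$. Denote
the differential entropy of $\pi$ by $V_0+\Delta$. Then
$\int(V-V_0)\,d\pi\le h+\Delta$. Gaussian measures maximize entropy for a given
covariance, so $V_0\le\int Ve^{-V}dx\le Ck$. Therefore T2) gives
$\Delta\ge k\log(\sqrt\ell/C_1)$ with a universal $C_1$.

For $0<\varepsilon<1$, convexity gives
$V(x_0+\varepsilon(x-x_0))-V_0\le\varepsilon(V(x)-V_0)$. It follows that
$\int e^{-\varepsilon(V-V_0)}dx\le\varepsilon^{-k}e^{V_0}$. By Gibbs'
inequality,
$$
V_0+\Delta\le\varepsilon\int(V-V_0)\,d\pi+\log\int e^{-\varepsilon(V-V_0)}dx,
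$$
and hence $(1-\varepsilon)\Delta-k\log(1/\varepsilon)\le\varepsilon h$. Choose
$\varepsilon=e^2C_1/\sqrt\ell$, so that $\Delta\ge k(2+\log(1/\varepsilon))$.
For large $s$ we have $\varepsilon(2+\log(1/\varepsilon))\le1$, and we obtain
$k\le\varepsilon h$. This is (\ref{rank}).

Let $\Pi$ be the orthogonal projection onto $E^\perp$ and $S_0=\Pi S\Pi$. By
T3), the centered versions of $\pi_0$ and $\pi_1$ have a coupling
$(\xi_0,\xi_1)$ with $\E|\xi_1-\xi_0|^2\le2sh$. Since
$\E|S_0\xi_i|^2\le\ell\|S_0\|_{\HS}^2$ for $i=0,1$,
$$
\|S_0\|_{\HS}^2=\tr(S_0S)=\E\langle S_0(\xi_1+\xi_0),\xi_1-\xi_0\rangle
\le2\sqrt\ell\,\|S_0\|_{\HS}\sqrt{2sh}.
$$
Finally $\|S\|\le2s$, so
$$
\|S\|_{\HS}^2\le\|S_0\|_{\HS}^2+2k\|S\|^2\le8\ell sh+8ks^2\lesssim s^{5/3}h.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
In Steps 1--6 we assume that $\mu$ is regular and that
\begin{equation}\label{normal}
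\Cov\mu\le\Id,\qquad a\ge L,\qquad
\Lambda_\mu(\theta)\le2+a|\theta|^2\ \text{ for }|\theta|\le b.
\end{equation}
We prove that for some universal $\varepsilon_0$ and $M$
\begin{equation}\label{goal}
\Gamma(\lambda)\le1+Ma\,W(\lambda),\qquad
W(\lambda)=\lambda^2\Bigl(1-\frac\lambda{\varepsilon_0b}\Bigr)^{-6},
\quad0<\lambda<\varepsilon_0b.
\end{equation}
The constant $\varepsilon_0$ and another constant $K\ge1$ are fixed in Step 6.
The constant $M$ is chosen last and is assumed large throughout. Constants
hidden in $\lesssim$ do not depend on $\varepsilon_0$, $K$ or $M$.

{\bf Step 1}. Choice of the scale.
Suppose that (\ref{goal}) fails. By T1), $1-\mu(B^h)\le\frac12e^{-h/C}$
whenever $\mu(B)\ge1/2$. So $\Gamma\le1$ on an interval $[0,\lambda_0]$ with
universal $\lambda_0>0$. Therefore $(\Gamma-1)/W$ attains its maximum, which
exceeds $Ma$, at a point $\kappa\in(\lambda_0,\varepsilon_0b)$. Put
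$$
z=\frac\kappa{\varepsilon_0b-\kappa},\qquad\delta=\frac1{2+6z},\qquad
G=\Gamma(\kappa)-1,
$$
$$
p=\frac G\delta,\qquad R=\frac p\kappa,\qquad T=\frac p{\kappa^2}.
$$
These are the scales of entropy, distance and variance. Note that $p\ge2G$,
$R=\kappa T$ and $R^2=pT$.

We have $W(\kappa(1+x))/W(\kappa)=(1+x)^2(1-zx)^{-6}$. At $x=\delta$ this is
at most $9$, because $\delta\le1/2$ and $z\delta\le1/6$. At $x=-\delta$ it is
at most $(1+2\delta+6z\delta)^{-1}=1/2$. By the choice of $\kappa$,
\begin{equation}\label{near}
\Gamma(\kappa(1+\delta))\le1+9G,\quad
\Gamma(\kappa(1-\delta))\le1+\frac G2,\quad
\Gamma\Bigl(\frac\kappa{20}\Bigr)\le1+\frac G{400}.
\end{equation}
Moreover $G\ge Ma\kappa^2(1+z)^6$ and $1+z\ge1/(6\delta)$. Hence
\begin{equation}\label{large}
T\ge Ma,\qquad M\delta^{-6}\lesssim\min(T,G).
\end{equation}
In particular, $G$, $p$ and $T$ are as large as we wish.

{\bf Step 2}. A nearly extremal measure.
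Choose a closed set $B$ with $\mu(B)\ge1/2$ such that $f=\dist(\cdot,B)$
satisfies $\int e^{\kappa f}d\mu\ge e^G$. Define
$$
u=\kappa\min\Bigl(f,\frac{4f^2}R\Bigr),\qquad
\rho=\frac{e^u}{\int e^u\,d\mu},\qquad\nu=\rho\cdot\mu,
$$
and let $X\sim\nu$. Outside the set $O=\{f\le R/4\}$ we have $u=\kappa f$.
Almost everywhere,
\begin{equation}\label{grad}
|\nabla u|\le\kappa+\kappa\,\mathbf 1_O.
\end{equation}
The function $x\mapsto\kappa\min(\sqrt x,4x/R)$ is an infimum of affine
functions with slopes in $[0,4/T]$, and $f^2-|x|^2$ is concave. Hence
\begin{equation}\label{semi}
u-4|x|^2/T\quad\text{is concave.}
\end{equation}
Since $\delta\kappa R=G$, (\ref{near}) gives
$\int_Oe^{\kappa f}d\mu\le e^{G/4}e^{1+G/2}$. Consequently
$\int e^ud\mu\ge e^{G-1}\ge1$. Thus $\rho\le e^{\kappa f}$, and
\begin{equation}\label{renyi}
\nu(O)\le e^{2-G/4},\qquad\int\rho^{1+\delta}\,d\mu\le e^{1+9G}.
\end{equation}
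Applying (\ref{elem}) to $\delta\log\rho(X)$, we get
\begin{equation}\label{logrho}
\|\log_+\rho(X)\|_2\le10p.
\end{equation}

{\bf Step 3}. The field $v$ is large.
Put $s=T/20$ and $Y=X+\sqrt sN$. The conditional law $\nu_y$ of $X$ given
$Y=y$ is proportional to $\rho\cdot\mu_y$. By (\ref{semi}) it is $2s$-strongly
convex. Set
$$
v(y)=\int x\,d\nu_y-\int x\,d\mu_y,\qquad\bar\rho(y)=\int\rho\,d\mu_y.
$$
Differentiation gives
\begin{equation}\label{deriv}
v=s\nabla\log\bar\rho,\qquad\nabla v=\frac1s(\Cov\nu_y-\Cov\mu_y).
\end{equation}
By T3) and (\ref{grad}),
\begin{equation}\label{vsup}
|v(y)|\le W_2(\nu_y,\mu_y)\le2s\kappa=R/10.
\end{equation}
We claim that for a universal $\varepsilon_1>0$
\begin{equation}\label{vlarge}
\E|v(Y)|^2\ge\varepsilon_1R^2.
\end{equation}

Let $X'$ have conditional law $\mu_Y$ given $(X,Y)$. Its law is
$\rho'\cdot\mu$, where $\rho'(x)=\E\bar\rho(x+\sqrt sN)$. By (\ref{deriv}),
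$$
\nabla\log\rho'(X')=s^{-1}\E(v(Y)|X').
$$
The Markov kernel which takes $X$ to $X'$ preserves $\mu$. So, by Jensen's
inequality, the second bound in (\ref{renyi}) holds for $\rho'$ too, and
$\|\log_+\rho'(X')\|_2\le10p$.

The first bound in (\ref{renyi}) gives $\E f(X)\ge R/5$. Then (\ref{vsup})
gives $\E f(X')\ge R/10$. By the entropy inequality for $\kappa f/20$ and by
(\ref{near}),
$$
\E\log\rho'(X')\ge\frac p{200}-1-\frac G{400}\ge\frac p{400}.
$$
Apply (\ref{funct}) to $\rho'$ with $\lambda=\kappa$ and $Q=2p$. The
Cauchy--Schwarz inequality yields
$$
\kappa\Bigl(\frac p{400}-2\Bigr)\le\frac{12p}s\,\|v(Y)\|_2.
$$
Since $s\kappa=R/20$, this proves (\ref{vlarge}).

{\bf Step 4}. The field $v$ varies slowly.
We show that
\begin{equation}\label{slow}
\E\|\nabla v(Y)\|_{\HS}^2\lesssim T^{-1/3}p.
\end{equation}
By (\ref{large}), $s\ge ML/20$, so Lemmas \ref{eldan} and \ref{covar} apply.
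Put $g=\dist(\cdot,\Omega)$ and $\bar g(x)=\E g(x+\sqrt sN)$. Both functions
are $1$-Lipschitz. The Gaussian Poincar\'e inequality gives
$\Var g(x+\sqrt sN)\le s$ for every $x$. By Lemma \ref{eldan} and Chebyshev's
inequality, the set $B_1=\{\bar g\le2\sqrt s\}$ has $\mu(B_1)\ge1/2$.

Let $f_1=\dist(\cdot,B_1)$. Then $\bar g\le2\sqrt s+f_1$ and
$\E\exp(\kappa f_1(X)-\log\rho(X))\le e^{1+G}$. From (\ref{elem}) and
(\ref{logrho}) we obtain $\|f_1(X)\|_2\le11R$. Therefore
$$
\E g(Y)^2\le s+\E\bar g(X)^2\lesssim R^2.
$$

Given $y$, let $y'$ be a nearest point of $\Omega$. Up to additive constants,
the logarithms of the densities of $\mu_y$ and $\nu_y$ with respect to
$\mu_{y'}$ are $\langle y-y',x\rangle/s$ and $u(x)+\langle y-y',x\rangle/s$.
By T3), both relative entropies are at most $\frac s2(2\kappa+g(y)/s)^2$. Apply
Lemma \ref{covar} with $\pi_0=\mu_{y'}$, once with $\pi_1=\mu_y$ and once with
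$\pi_1=\nu_y$. By (\ref{deriv}) and the triangle inequality,
$$
\|\nabla v(y)\|_{\HS}^2\lesssim s^{-1/3}\bigl(s\kappa^2+g(y)^2/s\bigr).
$$
Since $s\kappa^2=p/20$ and $R^2/s=20p$, we arrive at (\ref{slow}).

Now put $w(x)=\E v(x+\sqrt sN)$, so that $|w|\le R/10$. Jensen's inequality and
the Gaussian Poincar\'e inequality turn (\ref{slow}) into
\begin{equation}\label{wslow}
\E\|\nabla w(X)\|_{\HS}^2\lesssim T^{-1/3}p,\qquad
\E|v(Y)-w(X)|^2\lesssim T^{-1/3}R^2.
\end{equation}

{\bf Step 5}. The field carries little information.
Let $r=K/T$ and $Z=\sqrt r\,w(X)+N'$. If $\gamma$ denotes the standard Gaussian
density, the conditional law of $X$ given $Z$ is $\rho_Z\cdot\mu$, where
$$
\rho_Z(x)=\frac{\rho(x)\,\gamma(Z-\sqrt r\,w(x))}
{\int\gamma(Z-\sqrt r\,w)\,d\nu}.
$$
Put $U=\log_+\rho_Z(X)$. Jensen's inequality in the denominator gives
$$
\log\rho_Z(X)\le\log\rho(X)+\sqrt r\,\langle N',w(X)-\E w(X)\rangle+rR^2.
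$$
As $rR^2=Kp$, it follows from (\ref{logrho}) that $\|U\|_2\le12Kp$. We now
improve this to a bound on the mean which does not involve $K$:
\begin{equation}\label{info}
\E H(\rho_Z\cdot\mu\,|\,\mu)\le\E U\le20p.
\end{equation}

We have $\nabla\log\rho_Z(X)=\nabla u(X)+\sqrt r\,\nabla w(X)^{\top}N'$. By
(\ref{grad}),
$$
|\nabla\log\rho_Z(X)|\le\kappa(1+\Xi),\qquad
\Xi=\mathbf 1_O(X)+\frac{\sqrt r}\kappa\,|\nabla w(X)^{\top}N'|.
$$
Since $rp/\kappa^2=K$, estimates (\ref{renyi}), (\ref{wslow}) and
(\ref{large}) give
$$
\|\Xi\|_2\lesssim e^{-G/8}+\sqrt K\,T^{-1/6}\lesssim\sqrt K\,M^{-1/6}\delta.
$$
Apply (\ref{funct}) to each density $\rho_Z$, with $\lambda=\kappa(1+\delta)$
and $Q=18G+5$, as (\ref{near}) permits. Averaging over $Z$, we get
$$
(1+\delta)(\E U-2)\le\E U+Q+\|U+Q\|_2\|\Xi\|_2.
$$
Hence $\delta\,\E U\le19G+CK^{3/2}M^{-1/6}\delta p$. Since $G=\delta p$, this
proves (\ref{info}) for large $M$.

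By the chain rule,
$I(X;Z)=\E H(\rho_Z\cdot\mu|\mu)-H(\nu|\mu)\le20p$. Put
$\hat w=\E(w(X)|Z)$. Then T5) gives $\E|w(X)-\hat w|^2\le40p/r=40R^2/K$.
Together with (\ref{wslow}),
\begin{equation}\label{close}
\|v(Y)-\hat w\|_2\lesssim\bigl(K^{-1/2}+M^{-1/6}\bigr)R.
\end{equation}

{\bf Step 6}. Comparison with linear functions.
Put $\tilde v=\E(X-X'|Y,Z)$, so that $\E(\tilde v|Y)=v(Y)$. Given $(Y,Z)$, the
law of $X'$ is $\mu_Y$, and the law of $X$ is proportional to
$\rho_Z\cdot\mu_Y$. By the chain rule and (\ref{info}), the relative entropy of
the latter with respect to the former has mean at most $20p$. So T3) gives
$\E|\tilde v|^2\le40sp=2R^2$. By (\ref{vlarge}) and (\ref{close}), we can fix a
universal $K$ such that for large $M$
\begin{equation}\label{lower}
\E\langle X-X',\hat w\rangle
=\E|v(Y)|^2+\E\langle\tilde v,\hat w-v(Y)\rangle\ge\frac{\varepsilon_1}2R^2.
\end{equation}

Fix $\varepsilon_0=\varepsilon_1/100$ and put
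$\theta=\kappa\hat w/(\varepsilon_0R)$. This vector is a function of $Z$, and
$|\theta|\le\kappa/\varepsilon_0\le b$. Given $Z$, the law of $X'$ is the image
of $\rho_Z\cdot\mu$ under a kernel preserving $\mu$. So its entropy relative to
$\mu$ is at most that of $\rho_Z\cdot\mu$. Apply the entropy inequality,
conditionally on $Z$, to $\langle\theta,X\rangle$ and to
$-\langle\theta,X'\rangle$. By (\ref{lower}), (\ref{info}), (\ref{normal}) and
(\ref{large}),
$$
50p\le\E\langle X-X',\theta\rangle
\le2\Bigl(20p+2+\frac{a\kappa^2}{\varepsilon_0^2}\Bigr)
\le40p+4+\frac{2p}{\varepsilon_0^2M}.
$$
This is false for large $M$. The contradiction proves (\ref{goal}).

{\bf Step 7}. Conclusion.
Let $\mu(A)=e^{-q}$ with $q\ge2$, and take
$\lambda=\min(\varepsilon_0b/2,\sqrt{q/a})$. Then $\Gamma(\lambda)\le Cq$ by
(\ref{goal}), and (\ref{sets}) gives
\begin{equation}\label{J}
\mu^+(A)\ge J(\mu(A)),\qquad
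J(t)=\frac tC\min\Bigl(b,\sqrt{\frac{\log(1/t)}a}\Bigr).
\end{equation}

Now let $\mu$ be as in the theorem and $X\sim\mu$. After a dilation,
$\sigma^2=1/2$. Let $\mu_n$ be the law of $X+N/n$ conditioned to lie in the
ball $\{|x|<n\}$. These measures are regular and converge to $\mu$ in total
variation. For large $n$ they satisfy (\ref{normal}) with $2a$ in place of $a$,
and hence they satisfy (\ref{J}).

Let $0<\mu(A)<e^{-2}$. We may assume that $\mu(A^h)\to\mu(A)$ as $h\to0$, since
otherwise $\mu^+(A)=\infty$. For small $h$ and large $n$, integration of
(\ref{J}) gives
$$
\mu_n(A^h)-\mu_n(A)\ge\int_0^hJ(\mu_n(A^x))\,dx.
$$
Letting $n\to\infty$ and then $h\to0$, we obtain (\ref{J}) for $\mu$. The
remaining range $e^{-2}\le t\le1/2$ is covered by T1), because $a\ge\sigma^2$.
\end{proof}

\begin{remark}\label{noKLS}
Klartag \cite{Kl23} proved T1) with $\sigma^2L$ in place of $\sigma^2$. With
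this input, Lemma \ref{eldan} holds for $s\ge CL^2$, and in Step 1 one has
$\lambda_0=1/(C\sqrt L)$. If $a\ge L^2$ in (\ref{normal}), then (\ref{large})
and all later steps are unaffected. So Theorems \ref{convex}, \ref{mainth} and
\ref{moments} hold with $L^2$ in place of $L$ independently of the KLS theorem.
\end{remark}

\section{Tight estimates}

Convexity of $\mu$ plays no role in this section. The method is that of
\cite{Kol}: the coarea inequality handles the large values of $f$, and the
variance handles the others (see also \cite[Section 2]{BK}). Using a pointwise
hypothesis on $\II_\mu$, we obtain absolute constants and need no assumption
on $F$ beyond F1).

\begin{theorem}\label{tight}
Let $\mu$ be an absolutely continuous probability measure on $\R^d$, and let
$F$ satisfy {\rm F1)}. Let $\Psi:[0,\infty)\to[0,\infty]$ be finite near $0$,
with $\Psi(0)=0$ and $\Psi(x)/x$ nondecreasing. Assume that
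\begin{equation}\label{hyp}
\Psi(x)\ge F(1/t)\quad\text{whenever }0<t\le1/2\text{ and }x>\II_\mu(t)/t.
\end{equation}
Then
$$
\int f^2F\Bigl(\frac{f^2}{\int f^2\,d\mu}\Bigr)\,d\mu
\le\int f^2\,\Psi\Bigl(24\frac{|\nabla f|}{|f|}\Bigr)\,d\mu
+54F'(1)\Var_\mu f.
$$
\end{theorem}

\begin{proof}
Put $\rho=f^2$ and assume $\int\rho\,d\mu=1$. Define
$$
I_1=\int_{\{\rho\le4\}}(\rho-1)^2\,d\mu,\qquad
I_2=\int_{\{\rho>4\}}\rho F(\rho)\,d\mu<\infty.
$$
We have $I_1\le9\int(|f|-1)^2d\mu\le18\Var_\mu f$. Subtract from $\rho F(\rho)$
the function $F'(1)(\rho-1)$, which has mean zero. Since
$F(\rho)\le F'(1)(\rho-1)$, we get
\begin{equation}\label{split}
\int\rho F(\rho)\,d\mu\le F'(1)I_1+I_2.
\end{equation}

For $s\ge2$ let $k(s)=\inf_{t\le1/s}\II_\mu(t)/t$. By (\ref{hyp}),
$\Psi(x)\ge F(s)$ for all $x>k(s)$. Hence $k(s)>0$, and
\begin{equation}\label{young}
y\,F(s)/k(s)\le F(s)+\Psi(y),\qquad y\ge0.
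\end{equation}
Indeed, this is obvious for $y\le k(s)$. For $y>k(s)$ it follows from the
monotonicity of $\Psi(x)/x$.

For $\rho\ge4$, concavity gives $F(\rho/2)\ge F(\rho)/3$, so
$\rho F(\rho)\le6\int_2^\rho F(s)\,ds$. Since $\mu(\rho>s)\le1/s$, the
definition of $k$ and (\ref{coarea}) give
$$
I_2\le6\int_2^\infty F(s)\,\mu(\rho>s)\,ds
\le6\int_{\{\rho>2\}}\frac{F(\rho)}{k(\rho)}\,|\nabla\rho|\,d\mu.
$$
Apply (\ref{young}) with $s=\rho$ and $y=12|\nabla\rho|/\rho=24|\nabla f|/|f|$.
On $\{2<\rho\le4\}$ we have $\rho F(\rho)\le2F'(1)(\rho-1)^2$. Therefore
$$
I_2\le\frac12I_2+F'(1)I_1
+\frac12\int f^2\,\Psi\Bigl(24\frac{|\nabla f|}{|f|}\Bigr)\,d\mu.
$$
It remains to solve for $I_2$ and substitute in (\ref{split}).
\end{proof}

\section{Applications to convex measures}

\begin{lemma}\label{half}
Let $\mu$ be convex, $a\ge\sigma^2L$ and $q\ge\log2$. Assume that
$\HH_\mu(e^{-r})\ge e^{-r}\sqrt{r/a}$ for $\log2\le r\le q$. Then
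$\II_\mu(e^{-q})\ge C_2^{-1}e^{-q}\sqrt{q/a}$ with a universal constant $C_2$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is centered. Let $X\sim\mu$, let $\theta$ be a unit
vector, and put $\xi=\langle\theta,X\rangle$. Define $x(r)$ by
$\PP(\xi>x(r))=e^{-r}$. The function $x$ is increasing and concave, because
$\xi$ has a log-concave tail. The median $x(\log2)$ is at most $\sigma$. The
hypothesis gives $x'(r)\le\sqrt{a/r}$ on $[\log2,q]$. Hence
$$
x(r)\le\sigma+2\sqrt{ar}+r\sqrt{a/q},\qquad r>0.
$$
For $0\le\lambda\le\frac14\sqrt{q/a}$ this implies
$\lambda x(r)\le\frac14+5a\lambda^2+\frac r2$. Therefore
$$
\E e^{\lambda\xi}=\int_0^\infty e^{\lambda x(r)-r}\,dr\le e^{1+5a\lambda^2}.
$$
Apply Theorem \ref{mainth} with $5a$ in place of $a$ and
$b=\frac14\sqrt{q/a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
In both parts we verify (\ref{hyp}), apply Theorem \ref{tight}, and bound the
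variance by T1). Let $t=e^{-q}\le1/2$ and $x>\II_\mu(t)/t$.

1) Put $b=C_0x$ and $\Psi(x)=c^*(b)+\sigma^2Lb^2$. Suppose that $\Psi(x)<q$,
and let $a=q/b^2$. Then $a\ge\sigma^2L$, and C) gives
$\Lambda_\mu(\theta)\le a|\theta|^2$ for $|\theta|\le b$. Theorem \ref{mainth}
yields $\II_\mu(t)/t\ge b/C_0=x$, a contradiction. So (\ref{hyp}) holds with
$F=\log$.

The converse is Herbst's argument. Let $g$ be bounded and $1$-Lipschitz. The
assumed inequality for $f=e^{\lambda g/2}$ gives
$$
\frac d{d\lambda}\Bigl(\frac1\lambda\log\int e^{\lambda g}\,d\mu\Bigr)
\le\frac{c^*(\lambda)}{\lambda^2}.
$$
Integrating and using C), we get
$\log\int e^{\lambda g}d\mu\le\lambda\int g\,d\mu+c^*(\lambda)$. Linear
functions are reached by truncation and Fatou's lemma.

2) Put $b=C_2x$ and $\Psi(x)=Dc^*(b)+DF'(1)\sigma^2Lb^2$. Suppose that
$\Psi(x)<F(e^q)$, and let $a=q/b^2$. Letting $y\to1$ in F2) gives
$F(e^q)\le DF'(1)q$, so $a\ge\sigma^2L$. For $\log2\le r\le q$, assumptions C)
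and F2) give
$$
c^*\bigl(\sqrt{r/a}\bigr)\le\frac rq\,c^*(b)<\frac r{Dq}\,F(e^q)\le F(e^r)
\le c^*\bigl(e^r\HH_\mu(e^{-r})\bigr).
$$
Since $c^*$ is nondecreasing, Lemma \ref{half} applies. It yields
$\II_\mu(t)/t\ge b/C_2=x$, again a contradiction.
\end{proof}

The conditions on $\varphi$ in the next statement are part of A1)--A4) in
\cite{Kol}.

\begin{corollary}\label{family}
Let $\varphi$ be unbounded and satisfy {\rm F1)}, and let $y\varphi'(y)$ be
nonincreasing for large $y$. Let $1<\alpha\le2$ and $2/\beta\le\tau\le1$. If
$\mu$ is convex and
$$
\HH_\mu(t)\ge k\,t\,\varphi(1/t)^{1/\beta},\qquad t\le1/2,
$$
then, with $C'$ depending only on $\varphi$, $\alpha$ and $\tau$,
$$
\int f^2F_\tau\Bigl(\frac{f^2}{\int f^2\,d\mu}\Bigr)\,d\mu
\le C'\int f^2\Bigl(\frac{|\nabla f|}{k|f|}\Bigr)^{\beta\tau}d\mu
+\frac{C'L}{k^2}\int|\nabla f|^2\,d\mu.
$$
\end{corollary}

\begin{proof}
The function $F_\tau$ satisfies F1), and $g(q)=F_\tau(e^q)$ is concave on some
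half-line $[q_0,\infty)$ with $q_0\ge0$. So $g(q)/(q-q_0)$ is nonincreasing for
$q>q_0$, while $g(q)/q$ lies between two positive constants on $(0,q_0+1]$.
This gives F2).

Since $F_\tau\le\varphi^\tau/\tau$ on $[1,\infty)$, part 2) of Theorem
\ref{convex} applies, after centering $\mu$, with
$c^*(x)=(x/k)^{\beta\tau}/\tau$. A log-concave density on the line with
variance $\sigma^2$ is bounded by $1/\sigma$. Hence
$1/\sigma\ge\HH_\mu(1/2)\ge k\varphi(2)^{1/\beta}/2$, which gives the stated
form of the last term.
\end{proof}

\begin{example}\label{exalpha}
Let a centered convex measure satisfy (\ref{psialpha}) with $1<\alpha<2$. Then
$\sigma\le C$ and $\Lambda_\mu(\theta)\le C_\alpha(|\theta|^2+|\theta|^\beta)$.
This follows from Taylor expansion for small $\theta$ and from Young's
inequality otherwise. Theorem \ref{convex} gives
$$
\Ent_\mu f^2\le C_\alpha\int f^2\Bigl(\frac{|\nabla f|}{|f|}\Bigr)^\beta d\mu
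+C_\alpha L\int|\nabla f|^2\,d\mu.
$$
Since $Lx^2\le x^\beta+L^{\alpha/(2-\alpha)}$, the last term can be exchanged
for the defect $C_\alpha L^{\alpha/(2-\alpha)}\int f^2d\mu$.

Next, let $t=e^{-q}\le1/2$ and $b=\min(q^{1/\beta},\sqrt{q/L})$. Theorem
\ref{mainth} with $a=C_\alpha q/b^2$ gives $\II_\mu(t)\ge tb/C_\alpha$. In
particular,
$$
\II_\mu(t)\ge\frac t{C_\alpha}\log^{1-\frac1\alpha}\frac1t
\qquad\text{for }t\le\exp\bigl(-L^{\alpha/(2-\alpha)}\bigr).
$$
The measure proportional to $e^{-|x|^\alpha}dx$ on the line shows that this
order cannot be improved. Using T1) when $q\le L$, we also obtain
$$
\II_\mu(t)\ge\frac t{C_\alpha}\Bigl(\frac{\log(1/t)}L\Bigr)^{1-\frac1\alpha}
\qquad\text{for all }t\le\frac12.
$$
\end{example}

Our last result requires no assumption on the tails. For a centered measure
put $\sigma_p=\sup_{|\theta|=1}\|\langle\theta,\cdot\rangle\|_{L^p(\mu)}$.

\begin{theorem}\label{moments}
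Let $\mu$ be a centered convex probability measure on $\R^d$. For every $p\ge1$
and every $1$-Lipschitz function $f$,
$$
\Bigl\|f-\int f\,d\mu\Bigr\|_{L^p(\mu)}\le C\sqrt L\,\sigma_p.
$$
\end{theorem}

\begin{proof}
By the standard moment comparison for log-concave variables,
$\sigma_j\le C(j/p)\sigma_p$ for $j\ge p$. Expanding the exponential, we get
$\Lambda_\mu(\theta)\le p$ for $|\theta|\le r:=p/(C\sigma_p)$.

Put $a=16p/r^2$. The function $\Lambda_\mu(\theta)-a|\theta|^2$ vanishes at $0$
and is negative for $r/4<|\theta|\le r$. So its maximum over $|\theta|\le r$ is
attained at a point $\theta_0$ with $|\theta_0|\le r/4$, and
$\nabla\Lambda_\mu(\theta_0)=2a\theta_0$. For $|\theta|\le r/2$ it follows that
$$
\Lambda_\mu(\theta_0+\theta)-\Lambda_\mu(\theta_0)
-\langle\nabla\Lambda_\mu(\theta_0),\theta\rangle\le a|\theta|^2.
$$
The left side is the logarithmic Laplace transform of the centered version of
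the convex measure
$\mu_0=e^{\langle\theta_0,x\rangle-\Lambda_\mu(\theta_0)}\cdot\mu$. In
particular $\Cov\mu_0\le2a\,\Id$. Thus Theorem \ref{mainth} applies to this
centered measure, with $2aL$ in place of $a$ and $b=r/2$.

Subtract from $f$ its median with respect to $\mu_0$. Integrating the
isoperimetric inequality over the level sets of $f$ and $-f$, we find
$$
\mu_0\bigl(|f|>C(\sqrt{aLq}+q/r)\bigr)\le2e^{-q},\qquad q>0.
$$
Hence $\|f\|_{L^{2p}(\mu_0)}\lesssim\sqrt{aLp}+p/r\lesssim\sqrt L\,\sigma_p$.
By the Cauchy--Schwarz inequality,
$$
\int|f|^p\,d\mu
\le\|f\|_{L^{2p}(\mu_0)}^p\,
e^{(\Lambda_\mu(\theta_0)+\Lambda_\mu(-\theta_0))/2}
\le\bigl(e\|f\|_{L^{2p}(\mu_0)}\bigr)^p.
$$
Centering $f$ with respect to $\mu$ costs at most a factor $2$.
\end{proof}

\end{document}
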